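\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\vr}{\mathrm{V.Rad.}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Proof of the Inner Regularization Theorem for Log-Concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag and E.~Milman showed that adding a randomly rotated independent copy to an isotropic log-concave $\psi_\alpha$ vector in $\R^n$ makes all of its marginals super-Gaussian, up to moments of order $n^{\alpha/2}$. Their proof rests on estimates for the mean width and volume of centroid bodies and on the reverse Santal\'o inequality. We give a short proof of the full theorem whose only geometric inputs are the inequalities of Pr\'ekopa--Leindler, Gr\"unbaum and Urysohn.
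\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\R^n$ with a log-concave density, and suppose that it is isotropic, that is, centered with identity covariance. We write $|\cdot|$ for the Euclidean norm, $B_2^n$ for its unit ball, and $h_M(y)=\sup_{x\in M}\ip{x,y}$ for the support function of a set $M$. The moments of the marginals of $X$ are recorded by the $L_p$-centroid body $Z_p(X)$ and its one-sided version $Z_p^+(X)$, the convex bodies given by
\[
h_{Z_p(X)}(y)=\big(\E|\ip{X,y}|^p\big)^{1/p},\qquad
h_{Z_p^+(X)}(y)=\big(2\,\E\ip{X,y}_+^p\big)^{1/p}.
\]
For $\alpha\in[1,2]$, the vector $X$ is called $\psi_\alpha$ with constant $D\ge1$ if
\begin{equation}\label{eq:psi}
Z_p(X)\subset D p^{1/\alpha}B_2^n\qquad\forall p\ge2 .
\end{equation}
For $\alpha=1$ this always holds with a universal $D$. The letters $c,C,c_1,c_2$ stand for positive constants depending on $D$ alone, and $c,C$ may change from line to line.

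An inclusion in the other direction, $Z_p^+(X)\supset c\sqrt p\,B_2^n$, says that all marginals are super-Gaussian at level $p$. It fails for the uniform measure on a cube once $p$ is large. One can enforce it by adding an independent Gaussian vector, at the price of forgetting how likely $|X|$ is to be small. The following theorem from \cite{KM-inner} shows that a rotated copy of $X$ can serve in place of the Gaussian, with no such loss.

\begin{thm}[Klartag--Milman]\label{thm:main}
Let $X$ be an isotropic random vector in $\R^n$ with a log-concave density, satisfying \eqref{eq:psi}. Let $X'$ be an independent copy of $X$, and for $U\in O(n)$ put
\[
Y^U_\pm:=\frac{X\pm U(X')}{\sqrt2}.
\]
\begin{enumerate}
\item For every $U\in O(n)$,
\begin{align*}
\P\big(|X|\ge(1+t)\sqrt n\big)&\le\Big(2\max_\pm\P\big(|Y^U_\pm|\ge(1+t)\sqrt n\big)\Big)^{1/2}&&\forall t\ge0,\\
\P\big(|X|\le(1-t)\sqrt n\big)&\le\Big(2\max_\pm\P\big(|Y^U_\pm|\le(1-t)\sqrt n\big)\Big)^{1/2}&&\forall t\in[0,1].
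\end{align*}
\item For every $U\in O(n)$ and $p\ge2$, we have $Z_p^+(Y^U_\pm)\subset Cp^{1/\alpha}B_2^n$.
\item There is a set $A\subset O(n)$ of Haar probability at least $1-e^{-n}$ such that, for every $U\in A$,
\begin{equation}\label{eq:inside}
Z_p^+(Y^U_\pm)\supset c_1\sqrt p\,B_2^n\qquad\forall p\in[2,c_2n^{\alpha/2}].
\end{equation}
\end{enumerate}
\end{thm}

In \cite{KM-inner} this is combined with the work of Gu\'edon and Milman \cite{GM} to recover the small-ball estimates of Paouris \cite{Paouris-small}.

All of the difficulty lies in the third assertion. Its original proof uses Paouris' bound on the mean width of $Z_p(X)$ \cite{Paouris-tail} and the lower bound on the volume of $Z_p(X)$ from \cite{KM-Laplace}. These are turned into a covering estimate for a polar body by the inequalities of Sudakov, Rogers--Shephard, Milman--Pajor and K\"onig--Milman. The last of these, like the volume bound, depends on the reverse Santal\'o inequality \cite{BM}. Sharp covering estimates for $Z_p(X)^\circ$, for all $p\le n$, were recently obtained by Brazitikos \cite[Theorem 7.1]{Braz-Harge}, in a work that takes the slicing and Kannan--Lov\'asz--Simonovits theorems as inputs.

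The proof below uses none of these results, and involves no polar bodies or covering numbers. We study a sublevel set $K$ of the Laplace transform of $X$, damped by a Gaussian factor. A second moment computation gives a small-ball bound for marginals of $X$ of proportional dimension. It follows that on $\frac12K$ the logarithm of the transform is uniformly convex in three quarters of the directions. A change of variables then bounds the volume of the part of $K$ inside a large ball, and Fubini's theorem shows that $K\cap U(K)$ is small for most $U$.

Several of the ideas are borrowed. Estimating volumes through the gradient of the logarithmic Laplace transform is due to Klartag \cite{K-quarter}, and Lemma \ref{lem:1d} and the gradient inequality in Lemma \ref{lem:volume} are variants of lemmas in \cite[Section 2]{KM-Laplace}. Brazitikos and Pandis \cite{BP} count eigenvalues of tilted covariance matrices by means of a small-ball bound, which they draw from the slicing theorem; Lemma \ref{lem:hessian} is of the same kind. Our Gaussian tilts are those of Eldan's stochastic localization \cite{Eldan} at a fixed time. Such tilts have been applied to small-ball estimates in \cite{LV,Bizeul,Braz-det,BrazM}. Lemma \ref{lem:rotation} adapts Szarek's volume ratio argument \cite{Szarek}, with Gaussian measure in place of an inscribed ball (compare \cite{KV}).

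The simplification comes from two points. The first is the proof of Lemma \ref{lem:small}. Its statement is a weak form of Paouris' small-ball theorem, but it follows directly from Maurey's argument for Gaussian concentration \cite{Maurey} and H\"older's inequality. The second is that this one weak estimate suffices: after a perturbation of the gradient map, the smallest quarter of the eigenvalues can be ignored.

\section{Key Proposition}

Throughout this section $X$ and $X'$ are as in Theorem \ref{thm:main}, and $U$ is distributed according to the Haar probability measure on $O(n)$.

\begin{prop}\label{prop:main}
There are $c_2\in(0,1]$ and $C>0$ such that for all $p\in[2,c_2n^{\alpha/2}]$ and $R\ge4$,
\[
\P\Big(Z_p^+(Y^U_+)\supset\frac{\sqrt p}{17R}\,B_2^n\Big)\ge1-\Big(\frac{C}{\sqrt R}\Big)^n .
\]
\end{prop}

Let $G$ denote a standard Gaussian vector, and let $\vr(M)=(\vol(M)/\vol(B_2^n))^{1/n}$. We use three classical facts, which may be found in \cite{AGM,BGVV}.
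\begin{itemize}
\item \emph{Pr\'ekopa--Leindler.} If $u,v,w\ge0$ are measurable and $w(\frac{x+x'}2)\ge\sqrt{u(x)v(x')}$ for all $x,x'$, then $\int w\ge(\int u\int v)^{1/2}$. Consequently, marginals, convolutions and one-dimensional tail functions of log-concave densities are log-concave.
\item \emph{Gr\"unbaum.} A centered real random variable $W$ with a log-concave density satisfies $\P(W\ge0)\ge1/e$.
\item \emph{Urysohn.} A compact set $M\subset\R^n$ satisfies $\vr(M)\le\E h_M(G)/\E|G|$.
\end{itemize}

The first lemma lets us pass between moments and Laplace transforms.

\begin{lem}\label{lem:1d}
Let $W$ be a centered real random variable with a log-concave density. If $p\ge2$ and $(\E W_+^p)^{1/p}\le a$, then $\E e^{\lambda W}\le e^p$ for all $0\le\lambda\le p/(12a)$.
\end{lem}

\begin{proof}
The log-concave function $s\mapsto\P(W\ge s)$ is at least $e^{-1}$ at $0$, and at most $e^{-p}$ at $3a$ by Markov's inequality. Hence, for $u\ge0$,
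\[
\P(W\ge3a+u)\le e^{-(p-1)u/(3a)}\le e^{-pu/(6a)} .
\]
Thus $(W-3a)_+$ is stochastically dominated by an exponential variable of rate $p/(6a)\ge2\lambda$, and $\E e^{\lambda W}\le2e^{3a\lambda}\le2e^{p/4}\le e^p$.
\end{proof}

The next lemma is the only place in this section where \eqref{eq:psi} is used. We write $P_H$ for the orthogonal projection onto a subspace $H$.

\begin{lem}\label{lem:small}
For every subspace $H\subset\R^n$ with $\dim H\ge n/4$,
\begin{equation}\label{eq:small}
\P\big(|P_H(X-X')|\le\sqrt n/6\big)\le C\exp(-cn^{\alpha/2}).
\end{equation}
\end{lem}

\begin{proof}
The vector $S=P_H(X-X')$ has an even log-concave density $f$ on $H$. Put $r=\sqrt n/6$ and $b=2^8D^2$, and consider a ball and an annulus in $H$,
\[
A_0=\{|x|\le r\},\qquad A_1=\{3r\le|x|\le b\sqrt n\},\qquad m_i=\P(S\in A_i).
\]
By \eqref{eq:psi}, each coordinate of $S$ has $L_4$-norm at most $8D$, so $\E|S|^4\le(64D^2n)^2$. Therefore
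\[
\frac n2\le\E|S|^2\le(3r)^2+b^2n\,m_1+\frac{\E|S|^4}{b^2n}\le\frac n4+b^2n\,m_1+\frac n8 ,
\]
and $m_1\ge1/(8b^2)$.

For $t>0$ and $y\in H$, let $w_y(x)=e^{\sqrt t\ip{y,x}-t|x|^2/2}f(x)$, and let $J(y),J_0(y),J_1(y)$ be the integrals of $w_y$ over $H,A_0,A_1$, respectively. With $G$ standard Gaussian in $H$, Fubini's theorem gives
\[
\E J(G)=1,\qquad\E J_1(G)=m_1,\qquad
\E J_1(G)^2=\int_{A_1}\!\int_{A_1}e^{t\ip{x,v}}f(x)f(v)\,dx\,dv .
\]
If $x\in A_0$ and $x'\in A_1$ then $|x-x'|\ge2r$, so
\[
w_y\Big(\frac{x+x'}2\Big)\ge e^{t|x-x'|^2/8}\sqrt{w_y(x)w_y(x')}\ge e^{tr^2/2}\sqrt{w_y(x)w_y(x')} .
\]
By Pr\'ekopa--Leindler, $J\ge e^{tr^2/2}\sqrt{J_0J_1}$. Since $f$ is even and $\cosh\ge1$, we also have $J_0\ge e^{-tr^2/2}m_0$. Evaluating at $G$ and taking expectations,
\[
1\ge e^{tr^2/4}\sqrt{m_0}\;\E\sqrt{J_1(G)} .
\]
H\"older's inequality gives $m_1^3\le\big(\E\sqrt{J_1(G)}\big)^2\,\E J_1(G)^2$, and we arrive at
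\begin{equation}\label{eq:second}
m_0\le m_1^{-3}\,e^{-tr^2/2}\sup_{v\in A_1}\E e^{t\ip{S,v}} .
\end{equation}

Now take $q=cn^{\alpha/2}$ and $t=144q/n$, so that $tr^2/2=2q$. We may assume $q\ge2$, as otherwise \eqref{eq:small} is trivial. For $v\in A_1$, the $L_q$-norm of $\ip{S,v}$ is at most $a:=2Dq^{1/\alpha}b\sqrt n=2Dbc^{1/\alpha}n$. If $c$ is small enough then $t\le q/(12a)$, and Lemma \ref{lem:1d} bounds the supremum in \eqref{eq:second} by $e^q$. Hence $m_0\le(8b^2)^3e^{-q}$.
\end{proof}

For the rest of the section, fix $p\in[2,c_2n^{\alpha/2}]$, where $c_2\le1$ will be chosen in Lemma \ref{lem:hessian}. Set $t=p/n$ and define
\[
F(y):=\frac1t\log\E\exp\Big(\sqrt t\ip{y,X}-\frac t2|X|^2\Big),\qquad K:=\{F\le4n\}.
\]
The function $F$ is finite, smooth and convex on $\R^n$, and $F(0)\le0$. So $K$ is closed, convex and contains the origin. Since $X$ is isotropic and $\E e^{tF(G)}=1$, two applications of Jensen's inequality give
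\begin{equation}\label{eq:F}
F\ge-n/2,\qquad\E F(G)\le0 .
\end{equation}
Markov's inequality for $F+n/2$ now yields
\begin{equation}\label{eq:gauss}
\P(G\notin K)\le1/9 .
\end{equation}

\begin{lem}\label{lem:hessian}
If $c_2$ is small enough, then for every $y\in\frac12K$, fewer than $n/4$ of the eigenvalues of $\nabla^2F(y)$ are smaller than $1/144$.
\end{lem}

\begin{proof}
Let $V,V'$ be independent vectors, each having density
\[
\rho(x)=\exp\big(\sqrt t\ip{y,x}-t|x|^2/2-tF(y)\big)
\]
with respect to the law of $X$. Differentiating twice shows that $\nabla^2F(y)$ is the covariance matrix of $V$. By \eqref{eq:F},
\[
\E\rho(X)^2\le e^{tF(2y)-2tF(y)}\le e^{5p}.
\]
Let $H$ be spanned by the eigenvectors with eigenvalue below $1/144$, and suppose that $\dim H\ge n/4$. By Cauchy--Schwarz and Lemma \ref{lem:small},
\[
\P\big(|P_H(V-V')|\le\sqrt n/6\big)\le e^{5p}\big(C\exp(-cn^{\alpha/2})\big)^{1/2}\le\frac12 ,
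\]
where the last step holds for small $c_2$ because $n^{\alpha/2}\ge p/c_2$ and $p\ge2$. The sum of the eigenvalues on $H$ is then $\frac12\E|P_H(V-V')|^2\ge n/144$, which contradicts the definition of $H$.
\end{proof}

For $R\ge4$, write $K_R:=K\cap R\sqrt n\,B_2^n$. What matters in the next estimate is that the exponent of $R$ is below $1/2$.

\begin{lem}\label{lem:volume}
$\vr(K_R)\le CR^{1/4}\sqrt n$.
\end{lem}

\begin{proof}
Let $L=\frac12K_R$ and $T(y)=\nabla F(y)+y/R$. The map $T$ is injective, being the gradient of a strictly convex function. All eigenvalues of its differential are at least $1/R$, and on $L$ more than $3n/4$ of them are at least $1/144$, by Lemma \ref{lem:hessian}. Changing variables,
\[
\vol(T(L))\ge144^{-n}R^{-n/4}\,\vol(L).
\]
On the other hand, for $y\in L$ and $x\in\R^n$, convexity gives
\[
F(y)+\tfrac12\ip{\nabla F(y),x}\le F(y+x/2)\le\tfrac12F(2y)+\tfrac12F(x).
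\]
Using \eqref{eq:F}, we get $h_{T(L)}(x)\le5n+F(x)+\sqrt n\,|x|$, and so $\E h_{T(L)}(G)\le6n$. As $\E|G|\ge\sqrt n/2$, Urysohn's inequality gives $\vr(T(L))\le12\sqrt n$. Comparing the two bounds proves the lemma.
\end{proof}

\begin{lem}\label{lem:rotation}
With probability at least $1-(C/\sqrt R)^n$, the set $K\cap U(K)$ contains no point of norm $R\sqrt n$.
\end{lem}

\begin{proof}
Put $s=R\sqrt n/4$ and
\[
\Phi(U):=\vol\big(\{x\in K_R\cap U(K_R)\,;\,|x|\ge s\}\big).
\]
For $|x|\ge s$, the point $U^{-1}x$ is uniform on the sphere of radius $|x|$. Since $K_R$ contains the cone joining the origin to its intersection with that sphere, $\P(U^{-1}x\in K_R)\le\vol(K_R)/\vol(sB_2^n)$. By Fubini's theorem, Lemma \ref{lem:volume} and the bound $\vol(\sqrt nB_2^n)\le(2\pi e)^{n/2}$,
\[
\E\Phi(U)\le\frac{\vol(K_R)^2}{\vol(sB_2^n)}\le\Big(\frac{C}{\sqrt R}\Big)^n .
\]

Suppose that some $y\in K\cap U(K)$ has $|y|=R\sqrt n$. By \eqref{eq:gauss}, the set $M=K\cap U(K)\cap2\sqrt nB_2^n$ has Gaussian measure at least $1-\frac29-\frac14>\frac12$, so $\vol(M)\ge\frac12(2\pi)^{n/2}\ge1$. The set $\frac12(y+M)$ lies in $K\cap U(K)$ by convexity, and its points have norm between $s$ and $R\sqrt n$ because $R\ge4$. Thus $\Phi(U)\ge2^{-n}$, and Markov's inequality completes the proof.
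\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $U$ for which the conclusion of Lemma \ref{lem:rotation} holds, and a unit vector $\theta$. At least one of the points $R\sqrt n\,\theta$ and $R\sqrt n\,U^{-1}\theta$ lies outside $K$. Dropping the damping factor in the definition of $F$, we see that at least one of
\[
\E e^{R\sqrt p\ip{X,\theta}},\qquad\E e^{R\sqrt p\ip{U(X'),\theta}}
\]
exceeds $e^{4p}$. Both are at least $1$, by Jensen's inequality. By independence, the centered log-concave variable $W=\ip{Y^U_+,\theta}$ therefore satisfies $\E e^{\sqrt2R\sqrt p\,W}>e^p$. Lemma \ref{lem:1d}, with $a=(\E W_+^p)^{1/p}$, forces $\sqrt2R\sqrt p>p/(12a)$. Hence
\[
h_{Z_p^+(Y^U_+)}(\theta)\ge a\ge\frac{\sqrt p}{17R}
\]
for every unit vector $\theta$, as required.
\end{proof}

\section{Remaining Details}

The first two assertions are elementary, and are proved essentially as in \cite{KM-inner}.

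\begin{proof}[Proof of Theorem \ref{thm:main}]
\hfill
\begin{enumerate}
\item The parallelogram law gives $|Y^U_+|^2+|Y^U_-|^2=|X|^2+|X'|^2$. So if $|X|$ and $|X'|$ are both at least $s$, then so is one of $|Y^U_\pm|$, and
\[
\P(|X|\ge s)^2\le\P(|Y^U_+|\ge s)+\P(|Y^U_-|\ge s).
\]
The same argument applies to the events $\{|\cdot|\le s\}$.

\item For a unit vector $\theta$, the triangle inequality in $L_p$ and \eqref{eq:psi} give
\[
h_{Z_p^+(Y^U_\pm)}(\theta)\le\frac{2^{1/p}}{\sqrt2}\Big(h_{Z_p(X)}(\theta)+h_{Z_p(X)}(U^{-1}\theta)\Big)\le2Dp^{1/\alpha}.
\]

\item Note that $Y^U_-=Y^{-U}_+$, and that $-U$ is Haar distributed when $U$ is. Let $A$ be the set of those $U$ for which the inclusion in Proposition \ref{prop:main} holds for both $U$ and $-U$, and for every integer $p\in[2,c_2n^{\alpha/2}]$. There are at most $n$ such integers, so the complement of $A$ has measure at most $2n(C/\sqrt R)^n$. This is at most $e^{-n}$ once $R$ is a large enough constant. For real $p$ in the same range, H\"older's inequality gives $Z_p^+\supset2^{-1/2}Z^+_{\lfloor p\rfloor}$. Since $\lfloor p\rfloor\ge p/2$, we obtain \eqref{eq:inside} with $c_1=1/(34R)$. \qedhere
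\end{enumerate}
\end{proof}

\begin{rem}
The range of $p$ is determined by Lemma \ref{lem:small} alone. The slicing theorem of Klartag and Lehec \cite{KL} (see \cite{KippM} for a short proof) states that an isotropic log-concave density on $\R^k$ is bounded by $C^k$, with $C$ universal. If one is willing to quote it, then \eqref{eq:small} holds with $e^{-n}$ on the right, after $1/6$ is replaced by a small universal constant $\delta$. The rest of the argument, with $\delta^2/4$ in place of $1/144$, then gives \eqref{eq:inside} for all $p\in[2,cn]$ and every isotropic log-concave $X$.
\end{rem}

\end{document}
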